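# An exact scaling law for predictability in a disordered fermion chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of short chains indicate that the predictability saturates after a quench in an Anderson insulator, and keeps decreasing logarithmically when the particles interact. We prove this for the disordered fermion chain in the limit of strong disorder $W$ and weak interaction $g$, uniformly in the system size, and we determine the time dependence. Per site, the logarithm of the predictability deficit is asymptotic to $2(\ln W/W)\,f(\ln|gt|/2W)$ for an explicit function $f$. The Anderson plateau is $f(0)=4/\pi$. Interactions produce a logarithmic departure from it, whose slope is fixed by a four-step planar random walk, followed by a power-law approach to $\sqrt2$. For chains of length of order $W/\ln W$, polynomially many shots in one measurement setting distinguish the two behaviors.

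## I. Introduction

Complementarity relations divide the information in a quantum state into coherence, predictability and entanglement [1]. Predictability is the only one of the three that depends on populations alone. This makes it a natural probe of quantum simulators, whose standard output is a list of site occupations.

One task for such a probe is to separate Anderson localization (AL) [2] from many-body localization (MBL) [3]. Both suppress transport, but interactions also cause slow dephasing [4]. Coherence responds to this dephasing [5,6]. In particular, Chen et al. [6] observed a logarithmic growth of the global $l_1$ coherence. Pernambuco, Maziero and Chaves [7] then proposed predictability as a cheaper marker. Their simulations of twelve sites show saturation without interactions and a logarithmic decrease with them. Their cost estimate counts observables rather than experimental runs.

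The analytical picture comes from effective Hamiltonians that are diagonal in the Anderson orbitals [4,8]. Rigorous work has established very slow thermalization [9] and localization in fixed energy intervals [10]. Borgnia et al. [11] recently constructed local integrals of motion, under a level-statistics assumption or with heavy-tailed weak links, and deduced logarithmic upper bounds on entanglement growth. To our knowledge, no earlier work derives the growth of the global coherence from the microscopic Hamiltonian.

In this paper we obtain the exact asymptotics of the global predictability for the Hamiltonian and initial state of Ref. [7]. The result holds at strong disorder and weak interaction, includes the thermodynamic limit, and assumes neither integrals of motion nor level statistics. It gives the height of the plateau, the coefficient of the logarithm, and the crossover that ends the logarithmic regime.

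Section II introduces the quantifiers and Sec. III the model. Section IV states the results, Sec. V extends them to other initial states, and Sec. VI discusses their scope. The proofs are in the appendices.

## II. Complementarity Relations

Let $\psi$ be a pure state of $N$ sites, with $d=2^N$ and occupation probabilities $p_s=|\langle s|\psi\rangle|^2$. Its $l_1$ predictability is

$$P=d-1-\sum_{s\ne s'}\sqrt{p_sp_{s'}}.$$

The $l_1$ coherence $C_{l_1}$ satisfies $C_{l_1}+P=d-1$ [1]. Hence

$$d-P=1+C_{l_1}=\|\psi\|_1^2,\qquad \|\psi\|_1=\sum_s|\langle s|\psi\rangle|. \tag{1}$$

The deficit $d-P$ can be exponentially large, so for long chains we use

$$R_N=\frac1N\ln(d-P). \tag{2}$$

This is also the Rényi-$\frac12$ participation entropy per site.

One measurement setting determines $P$. However, estimating a Rényi-$\frac12$ entropy to constant accuracy takes $d^{2-o(1)}$ samples in the worst case [12]. An efficient estimate must therefore use the structure of the state.

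## III. Anderson and Many-Body Localization

We consider the open chain with unit hopping,

$$H=\sum_{j=1}^{N-1}(c_{j+1}^\dagger c_j+c_j^\dagger c_{j+1})+\sum_{j=1}^Nh_jn_j+g\sum_{j=1}^{N-1}n_jn_{j+1}, \tag{3}$$

where the $h_j$ are independent and uniform on $[-W,W]$. The Anderson model is $g=0$. The state is $\psi_t=e^{-iHt}|s_0\rangle$, with $|s_0\rangle=|1010\ldots\rangle$.

The following picture motivates the results. A particle crosses the bond $(b,b+1)$ with amplitude of order $\varepsilon_b=1/|h_b-h_{b+1}|$. Equation (1) adds amplitudes rather than probabilities, so the relevant density of crossed bonds is the mean of $\min(1,\varepsilon_b)$. To leading order this is

$$q=\frac{\ln W}{W}.$$

Two crossed bonds at distance $\ell$ interact with strength about $gW^{-2\ell}$. By time $t$ they have dephased if $q\ell<\ln|gt|/2W$. The problem thus becomes that of a dilute gas whose interaction range grows with $\ln t$.

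## IV. Localization identification using predictability

### A. The scaling function

For a graph $G$ on $n$ vertices, define

$$w(G)=\mathbb E\,\Big|\sum_{\sigma\in\{0,1\}^n}\exp\Big(i\sum_j\theta_j\sigma_j+i\sum_{\{j,k\}\in G}\theta_{jk}\sigma_j\sigma_k\Big)\Big|,$$

where all angles are independent and uniform. A single vertex has weight $w_1=4/\pi$. An edge has weight $w_2=1.79909\ldots$, the mean distance traveled by a planar random walk of four unit steps [13].

Given points $x_1,\dots,x_n$, let $G_\kappa(x)$ join those at distance less than $\kappa$. Set

$$Z_\lambda(\kappa)=\sum_{n\ge0}\frac1{n!}\int_{[0,\lambda]^n}w(G_\kappa(x))\,dx,\qquad f(\kappa)=\lim_{\lambda\to\infty}\frac{\ln Z_\lambda(\kappa)}{\lambda}. \tag{4}$$

**Proposition 1.** The limit exists and $f(0)=4/\pi$. For $\kappa>0$, we have $f(\kappa)>4/\pi$, $Z_\lambda(\kappa)>Z_\lambda(0)$, and

$$0.04\,e^{-3\sqrt2\,\kappa}\le\sqrt2-f(\kappa)\le\frac{e^{-\kappa/\sqrt2}}{2\sqrt2}. \tag{5}$$

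As $\kappa\to0$,

$$f(\kappa)=\frac4\pi+\Big(w_2-\frac{16}{\pi^2}\Big)\kappa+O(\kappa^2),\qquad w_2-\frac{16}{\pi^2}=0.1779\ldots \tag{6}$$

### B. Long chains

Fix $K>0$. Appendix C provides a threshold $g_0(W,K)>0$ that does not depend on $N$. Consider any sequence of parameters with

$$W\to\infty,\qquad |g|\le g_0(W,K),\qquad T\ge1,\qquad \frac{\ln(1+|g|T)}{2W}\to\kappa\in[0,K]. \tag{7}$$

The observation time $t$ is uniform in $[0,T]$. Probabilities and expectations refer to both $t$ and the disorder.

**Theorem 1.** Under (7), if $qN\to\infty$, then

$$\mathbb E\,\Big|\frac{R_N(t)}{2q}-f(\kappa)\Big|\longrightarrow0.$$

There is no upper limit on $N$, so the thermodynamic limit may be taken first. The theorem describes three regimes.

*Saturation.* For $g=0$ we have $\kappa=0$, however large $T$ is. The Anderson plateau is $R_N\sim(8/\pi)\ln W/W$.

*Logarithmic change.* For $g\neq0$ and small fixed $\kappa>0$, Eq. (6) gives

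$$R_N=\frac{\ln W}{W}\Big[\frac8\pi+0.1779\ldots\,\frac{\ln|gT|}{W}+O(\kappa^2)+o(1)\Big].$$

For every $\kappa>0$, the deficit $d-P$ exceeds its Anderson value by a factor exponential in $N$.

*Power law.* For large $\kappa$, Eq. (5) places $\sqrt2-f$ between two negative powers of $|gT|$, with exponents of order $1/W$. The ratio of the interacting value of $R_N$ to the plateau tends to $\pi/(2\sqrt2)$.

### C. Short chains

When $N$ is of order $1/q$, the deficit itself has a limit.

**Theorem 2.** Under (7), if $qN\to\lambda\in(0,\infty)$, then $d-P(\psi_t)\to Z_\lambda(\kappa)^2$ in probability.

Moreover, for each $\zeta>0$ there is an exponent $k=k(\zeta,\lambda)$ with the following property. Let $\hat p_s$ be the frequencies in $N^k$ occupation measurements of $\psi_t$. For large $W$, the estimate $(\sum_s\sqrt{\hat p_s})^2$ is within $\zeta$ of $d-P$ with probability at least $1-\zeta$.

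The Anderson value is $e^{8\lambda/\pi}$, and the interacting value is strictly larger for every $\kappa>0$. Polynomially many shots therefore distinguish them, using one disorder sample and one time. The function $Z_\lambda$ is constant for $\kappa\ge\lambda$, which describes finite-size saturation.

## V. Results for Different Initial States

Call a bond a *wall* if its two sites have different initial occupations. In the Néel state every bond is a wall.

**Corollary 1.** Start from an occupation basis state in which every interval of $n$ bonds contains $\nu n+o(n)$ walls, uniformly. Then Theorem 1 holds with $f(\kappa)$ replaced by $\nu f(\nu\kappa)$.

For $|11001100\ldots\rangle$, the plateau is halved and the logarithmic slope is divided by four. For $|1\ldots10\ldots0\rangle$, we get $R_N=o(q)$.

## VI. Discussion

We have shown that the global predictability separates the Anderson chain from the interacting chain at arbitrarily large sizes. The logarithm observed in Refs. [6,7] appears as the initial part of a scaling function that ends in a power law.

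The threshold $g_0$ is small and not explicit, so the theorems do not cover the values $g=1$, $W\le10$ simulated in Ref. [7]. They concern most times in $[0,T]$, with $|g|T$ at most exponential in $W$. They neither prove MBL at infinite times nor locate a transition to a thermal phase. The bound on the number of shots applies to short chains. It would be interesting to know whether the same function $f$ governs interactions of order one.

## Appendix A: Proof of Proposition 1

The weight is multiplicative over connected components, and $w\le2^{n/2}$ by Cauchy–Schwarz. Thus $Z_{\lambda+\mu+\kappa}\ge Z_\lambda Z_\mu$, and Fekete's lemma gives the limit. Also $Z_\lambda(0)=e^{w_1\lambda}$.

Write the sum defining $w(G)$ as $X=X_0+e^{i\theta_v}X_1$ for a vertex $v$. Both $X_0$ and $X_1$ are distributed as the sum for $G-v$. Jensen's inequality for the convex function $(a,b)\mapsto\mathbb E|a+e^{i\theta}b|$ gives

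$$w(G)\ge w_1\,w(G-v).$$

Take cells of length $\kappa$ separated by gaps of length $\kappa$. Keep two points in each cell that has at least two, and delete all other points. If $j$ pairs remain, then $w(G)\ge w_1^n(w_2/w_1^2)^j$. Averaging over a Poisson process of intensity $w_1$ gives $f>w_1$. The same deletion argument with a single edge gives $Z_\lambda(\kappa)>Z_\lambda(0)$.

For small $\kappa$, order the points and split them at gaps of length at least $\kappa$. Then

$$\int_0^\infty e^{-p\lambda}Z_\lambda\,d\lambda=\frac1p+\frac{A(p)}{p^2}\sum_{j\ge0}\Big(\frac{A(p)e^{-p\kappa}}p\Big)^j,$$

where

$$A(p)=\sum_{n\ge1}\int_{[0,\kappa)^{n-1}}w\,e^{-p\sum u_i}\,du=w_1+\kappa w_2+O(\kappa^2)$$

integrates over the gaps $u_i$ within one component. The abscissa of convergence is $f$, so $f=A(f)e^{-f\kappa}$. This proves (6).

For (5), write $Z_\lambda=e^{\sqrt2\lambda}\langle2^{-n/2}w\rangle$, with a Poisson average of intensity $\sqrt2$. Each isolated vertex contributes a factor $2\sqrt2/\pi$, and every other component at most one. A cell of length $3\kappa$ contains exactly one point, lying in its middle third, with probability $\sqrt2\kappa e^{-3\sqrt2\kappa}$. Independence of the cells gives the lower bound, since $(1-2\sqrt2/\pi)\sqrt2/3>0.04$.

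For the upper bound, expand $\mathbb E|X|^4$ over four configurations $\sigma^1,\dots,\sigma^4$. Six patterns survive at each vertex:

- two constant ones (white);
- two with $\sigma^1=\sigma^3\ne\sigma^2=\sigma^4$ (red);
- two with $\sigma^1=\sigma^4\ne\sigma^2=\sigma^3$ (blue).

An edge phase cancels unless the edge joins red to blue. So $\mathbb E|X|^4=2^n\mathcal N$, where $\mathcal N$ counts colorings without such edges. Hölder's inequality gives $2^{-n/2}w\ge(2^{-n}\mathcal N)^{-1/2}$.

With $y=1/\sqrt2$, we have $\langle2^{-n}\mathcal N\rangle=e^{-y\lambda}\Xi_\lambda$, where $\Xi_\lambda$ is the Widom–Rowlinson partition function [14] of red and blue points with activity $y$. Consecutive points can differ in color only across a gap of at least $\kappa$. A Laplace transform as above shows that the growth rate $p$ of $\Xi_\lambda$ solves $p=y(1+e^{-p\kappa})$. Jensen's inequality now gives $\sqrt2-f\le(p-y)/2\le ye^{-y\kappa}/2$. ∎

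## Appendix B: Dimers and single-particle orbitals

Fix $\eta\in(0,1/4)$, which is sent to zero at the end. Constants $C$ depend only on $K$, and constants $C_\lambda$ also on $\lambda$. Terms $o(1)$ vanish as $W\to\infty$, uniformly in $N$ and in the position along the chain.

Put $\Delta_b=h_b-h_{b+1}$ and $z=1-2\eta$. Call $b$ a *candidate* if $W^\eta\le|\Delta_b|\le W^{1-\eta}$. Then

$$\mathbb E[\varepsilon_b1_{\rm cand}]=zq(1+o(1)).$$

Partition the chain into cells of $\lceil1/q\rceil$ bonds. Discard every candidate adjacent to another candidate, and every candidate in a cell whose candidates have $\sum\varepsilon_b>2$. The remaining bonds are *dimers*. They are pairwise disjoint.

A neighboring bond is a candidate with conditional probability $O(W^{-\eta})$, and the cell sums have variance $O(W^{-\eta})$. Hence $\mathbb E[\varepsilon_b1_{\rm discarded}]=o(q)$, and:

- **(D1)** The dimers in any interval of length $n$ have $\sum\varepsilon_b\le2(qn+2)$.
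- **(D2)** On an interval of length $\lambda/q$, the measure $\sum_{\rm dimers}\varepsilon_b\delta_{qb}$ converges in probability to $z$ times Lebesgue measure.
- **(D3)** $\mathbb E[\min(1,4\varepsilon_b)1_{b\text{ not a dimer}}]\le(C\eta+o(1))q$.

Define

$$U_0=\prod_{\rm dimers}\exp\big[(c^\dagger_{b+1}c_b-c_b^\dagger c_{b+1})/\Delta_b\big],$$

and let $O_0$ be its single-particle matrix. Let $e_x$ be the unit vector at site $x$.

**Lemma 1.** The real normalized eigenvectors at $g=0$ can be labeled $\phi_1,\dots,\phi_N$, using auxiliary randomness, so that $\phi_x(x)\ge0$ and, with $M_x=\sum_y|\phi_x(y)|W^{|x-y|/2}$,

$$\mathbb EM_x\le C,\qquad\mathbb E[1-\phi_x(x)]\le C/W,\qquad\mathbb E\|\phi_x-O_0e_x\|_1\le(C\eta+o(1))q.$$

*Proof.* We begin with the standard fractional-moment argument [15]. Almost surely, an eigenvector of energy $E$ satisfies, for $y>x$,

$$\frac{\phi(y)}{\phi(x)}=\prod_{j=x+1}^yr_j,\qquad r_j=\frac1{E-h_j-r_{j+1}},\qquad r_{N+1}=0. \tag{8}$$

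At fixed $E$ these ratios do not depend on $h_x$. Spectral averaging gives $\int dh_x\sum_\phi\phi(x)^2F(E_\phi)\le\int F(E)\,dE$ for $F\ge0$, and all energies lie in $[-W-2,W+2]$. Now integrate over $h_{x+1},\dots,h_y$ in this order. Each $|r_j|^{3/4}$ contributes at most $4W^{-3/4}$. Therefore

$$\mathbb E\sum_\phi|\phi(x)|^{5/4}|\phi(y)|^{3/4}\le2(4W^{-3/4})^{|x-y|}.$$

By reflection and Cauchy–Schwarz, the same bound holds for the mean of $Q_{xy}=\sum_\phi|\phi(x)\phi(y)|$.

For neighbors $x,y$, let $x',y'$ be their respective other neighbors. The eigenvalue equations give

$$(h_x-h_y)\phi(x)\phi(y)=\phi(x)^2+\phi(x)\phi(y')-\phi(x')\phi(y)-\phi(y)^2. \tag{9}$$

Thus $Q_{b,b+1}\le\min(1,4\varepsilon_b)$.

The matrix with entries $\phi(x)^2$ is doubly stochastic. By Birkhoff's theorem, there is a random bijection that assigns $\phi$ to $x$ with probability $\phi(x)^2$. For this labeling,

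$$\mathbb E|\phi_x(y)|\le\mathbb EQ_{xy},\qquad\mathbb E\phi_x(y)^2\le\mathbb EQ_{xy}^2.$$

The first two claims follow, using $1-\phi_x(x)\le\sum_{y\ne x}\phi_x(y)^2$.

For the third, the site $x$ and the sites at distance at least two contribute $O(1/W)$. Neighbors across bonds that are not dimers are covered by (D3). If $(x,y)$ is a dimer, Eq. (9) gives, with $\phi(x)\ge0$,

$$\phi(x)^2\big|(h_x-h_y)\phi(y)-1\big|\le\phi(x)^2(1-\phi(x))+|\phi(x)\phi(y')|+|\phi(x')\phi(y)|+|\phi(x)\phi(y)|.$$

Summed over $\phi$, the right side has mean $O(q)$. Dividing by $|h_x-h_y|\ge W^\eta$ gives $o(q)$. Finally, $(O_0e_x)(y)=\sin[1/(h_x-h_y)]$ differs from $1/(h_x-h_y)$ by at most $\varepsilon_b^3$. ∎

We next exclude small energy denominators. A quantitative bound of this kind for disordered harmonic chains appears in Ref. [16]. A qualitative statement suffices here. Write $E_x$ for the energy of $\phi_x$.

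**Lemma 2.** Fix $W$ large and $L\ge1$. Let $p(\gamma)$ be the supremum, over $N\ge200$ and over intervals of length $L$, of the probability that the interval contains distinct pairs $x<y$ and $x'<y'$ with $|E_x+E_y-E_{x'}-E_{y'}|<\gamma$. Then $p(\gamma)\to0$ as $\gamma\to0$.

*Proof.* Suppose not, and translate the offending intervals to the origin. By Lemma 1 we may require, at arbitrarily small cost in probability, that the eigenvectors involved lie under a fixed envelope $BW^{-|j|/2}$. Along a subsequence, the chains converge to a finite or infinite interval of $\mathbb Z$.

Eigenvectors under the envelope are compact in $\ell^2$. Eigenvalues in one dimension are simple, which excludes limits in which the two pairs share an index. By the reverse Fatou lemma, the following event then has positive probability for the limiting chain: there are four orthonormal eigenvectors $\phi^k$ under the envelope with $\sum_ks_kE^k=0$, where $s=(1,1,-1,-1)$.

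Only finitely many eigenvectors lie under the envelope. We can therefore isolate the four energies in closed rational intervals $I_k$. Let $\mathcal E_I$ be the closed set of potentials that admit such a quadruple with $E^k\in I_k$. By Fubini's theorem, almost every point of $\mathcal E_I$ is a limit of other points of $\mathcal E_I$ along each coordinate $h_j$.

Along such a sequence, compactness and isolation make the eigenvectors converge to the $\phi^k$, up to signs. The identity

$$(\tilde E-E)\langle\tilde\phi,\phi\rangle=(\tilde h_j-h_j)\tilde\phi(j)\phi(j)$$

then yields

$$\sum_ks_k\phi^k(j)^2=0\quad\text{for every }j. \tag{10}$$

We show that (10) has probability zero. Take 13 consecutive blocks of nine sites. Four nonzero solutions with distinct energies are determined by these 117 potentials and by 12 parameters, namely the energies and the initial values.

Given the parameters and the earlier potentials, (10) cannot hold for all values of the potentials in the next block. To see this, set them all equal to a constant below $\min_kE^k-2$. Then $\phi^k(j)=A_k\mu_k^j+B_k\mu_k^{-j}$ with distinct $\mu_k>1$. The nine sequences $1,\mu_k^{\pm2j}$ are linearly independent on nine consecutive sites, so (10) would force $A_k=B_k=0$.

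Each block thus imposes a nontrivial polynomial condition. The semialgebraic set of parameters and potentials satisfying (10) has dimension at most $12+13\cdot8=116$. Its projection to the 117 potentials has measure zero. ∎

## Appendix C: Reduction to a dephasing model

Let $O$ have columns $\phi_x$. Let $\Gamma(O)$ be its second quantization, and write $\hat H=\Gamma(O)^\dagger H\Gamma(O)=\hat H_0+gV$. Then $\hat H_0=\sum_xE_xn_x$ and

$$V=\sum_{x<y,\;x'<y'}V_{xy,x'y'}\,c_x^\dagger c_y^\dagger c_{y'}c_{x'},\qquad V_{xy,x'y'}=\sum_ju_j^{xy}u_j^{x'y'},$$

where $u_j^{xy}=\phi_x(j)\phi_y(j+1)-\phi_y(j)\phi_x(j+1)$. All coefficients are at most 4 in modulus.

Put $v_{xy}=V_{xy,xy}$ and $L=\lceil40(K+1)/q\rceil$. Define

$$H_d=\hat H_0+g\sum_{0<y-x\le L}v_{xy}n_xn_y,\qquad\chi_t=U_0e^{-iH_dt}U_0^\dagger|s_0\rangle.$$

The diagonal Hamiltonian $H_d$ is the approximation used in Refs. [4,8]. We need to control its error in the $l_1$ norm.

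Let $\|\cdot\|$ be the operator norm induced by $\|\cdot\|_1$. Say that $Y$ has *cost* $\delta$ if $\|Y^{\pm1}-1\|\le e^\delta-1$. Costs add under multiplication, and $Y$ changes $\ln\|\cdot\|_1$ by at most $\delta$.

**Lemma 3.** There is $g_0(W,K)>0$, independent of $N$, with the following property. For $|g|\le g_0$ and $|g|t\le e^{(2K+1)W}$, we have $\psi_t=Y_t\chi_t$, where $Y_t$ has a cost $\delta$ that does not depend on $t$ and satisfies $\mathbb E\delta\le(C\eta+o(1))qN$.

*Proof.* Write $X[t]=U_0e^{-iH_dt}Xe^{iH_dt}U_0^\dagger$. Evolution under $H_d$ multiplies $c_x$ by a diagonal unitary supported within distance $L$ of $x$. Only the gates of $U_0$ touching that region remain after conjugation, and each gate and its inverse have norm at most $e^{\varepsilon_b}$. By (D1), $\|c_x[t]\|$ and $\|c^\dagger_x[t]\|$ are bounded for all $t$ by a constant $m=m(K)\ge1$.

For a sum $X$ of monomials, put $|X|=\sum|\text{coefficient}|\,m^{\text{degree}}$. Then $\|X[t]\|\le|X|$.

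Split $V$ into four parts:

- the diagonal terms kept in $H_d$;
- the terms $V_{\rm far}$ whose indices span more than $L$;
- the remaining terms $V_{\rm res}$ with $|\Omega|<\gamma$, where $\Omega=E_x+E_y-E_{x'}-E_{y'}$;
- the rest, $V_{\rm nr}$.

Since $|\phi_x(j)|\le M_x^{1/4}W^{-|j-x|/8}$, we have

$$|V_{xy,x'y'}|\le W^{1/4}(M_x+M_y+M_{x'}+M_{y'})\sum_jW^{-D_j/8},$$

where $D_j$ is the sum of the distances from $j$ to the four indices. As $D_j$ is at least their span,

$$\mathbb E|V|\le CNW^{1/4},\qquad\mathbb E|V_{\rm far}|\le CNW^{1/4-L/16}\le CNe^{-(2K+2)W}.$$

Also $\mathbb E|V_{\rm res}|\le CN(L+1)^4p(\gamma)$. By Lemma 2, we can choose $\gamma=\gamma(W,K)$ so that this obeys the same bound as $\mathbb E|V_{\rm far}|$.

We now make one Schrieffer–Wolff rotation. Obtain $F$ from $V_{\rm nr}$ by dividing each term by its $\Omega$. Then $F^\dagger=-F$ and $[F,\hat H_0]=-V_{\rm nr}$. Hence $e^{gF}\hat He^{-gF}=H_d+V'$, with

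$$V'=g(V_{\rm far}+V_{\rm res})+\sum_{n\ge1}g^{n+1}\,\mathrm{ad}_F^n\Big(\frac V{n!}-\frac{V_{\rm nr}}{(n+1)!}\Big).$$

The commutator of $F$ with $c_x$ or $c_x^\dagger$ is cubic, and its coefficients have total modulus at most $D=C(L+1)^3/\gamma$. For quartic $X$, the Leibniz rule gives $|\mathrm{ad}_F^nX|\le(n+1)!\,(2Dm^2)^n|X|$. For $|g|\le1/(8Dm^2)$, the series is thus bounded by $CDg^2|V|$.

Choose $g_0$ small enough, depending only on $W$ and $K$. Then $2|gF|+t|V'|$ is bounded, for all allowed $t$, by a random variable of mean $o(qN)$. We also require $g_0\le1/(16L)$.

Put $A_1=OO_0^T-1$ and $A_2=O^TO_0-1$. The entrywise $l_1$ norm $|A_i|_1$ of each is at most $2\sum_x\|\phi_x-O_0e_x\|_1$. The expansion

$$\Gamma(1+A)=\sum_n\frac1{n!}\sum A_{x_1y_1}\cdots A_{x_ny_n}\,c^\dagger_{x_1}\cdots c^\dagger_{x_n}c_{y_n}\cdots c_{y_1}$$

shows that $\Gamma(1+A_i)$ and $\Gamma(1+A_i)[t]$ have cost at most $m^2|A_i|_1$. The inverses are covered because $(1+A_i)^{-1}=1+A_i^T$.

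Finally, $\mathcal T_t=U_0e^{-i(H_d+V')t}e^{iH_dt}U_0^\dagger$ solves $\dot{\mathcal T}_t=-i\mathcal T_tV'[t]$. By its Dyson series, it has cost at most $t|V'|$. The exact identity

$$\psi_t=\Gamma(1+A_1)\;e^{-gF}[0]\;\mathcal T_t\;e^{gF}[t]\;\Gamma(1+A_2)[t]\;\chi_t$$

and Lemma 1 complete the proof. ∎

## Appendix D: Frequencies of the dimers

In $\chi_t$, the sites outside dimers are frozen and each dimer holds one particle. Let $\sigma_b=1$ if that particle has crossed the bond, and $\sigma_b=0$ otherwise. Up to a constant, $H_d$ acts as

$$\sum_b\omega_b\sigma_b+g\sum_{a<b}\Theta_{ab}\sigma_a\sigma_b.$$

Here $\omega_b=\pm(E_b-E_{b+1})+O(1)$ and

$$\Theta_{ab}=\pm(v_{a,b}-v_{a+1,b}-v_{a,b+1}+v_{a+1,b+1}),$$

with terms of range greater than $L$ omitted.

Fix $\lambda$, $n$ and an interval $I$ with $q|I|\to\lambda$. Define the *tagged law* by choosing $n$ disjoint bonds uniformly in $I$ and reweighting the disorder by $\prod_b\varepsilon_b1_{\rm cand}$ over these bonds.

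Under this law the tagged pairs of potentials are independent, and all other potentials keep their original distribution. The variables $qb$, $h_b/W$ and $\ln|\Delta_b|/\ln W$ are asymptotically uniform on their ranges. We call an event *typical* if its tagged probability tends to one. The tagged bonds are typically dimers.

**Lemma 4.** Typically, $\omega_b=\pm\Delta_b+O(1)$ for each tagged bond. For tagged $a<b$ with $\ell=b-a$,

$$\ln|\Theta_{ab}|\le-2W(q\ell+o(1)),$$

with equality if $\ell<L$.

*Proof.* **Step 1: tails of the orbitals.** Call $x$ regular if $\phi_x(x)\ge1/2$ and $M_x\le W^2$. By Lemma 1, the expected number of irregular sites in $I$ is $o(1)$. Since $\varepsilon_b\le1$ on dimers, (D1) shows that all tagged sites are typically regular. The eigenvalue equation then gives $|E_x-h_x|\le4$, which proves the claim about $\omega_b$.

Put $n_0=|I|+2$. For a tagged site $x$, a union bound and Markov's inequality show that typically

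$$|h_x-h_y|\ge10\quad\text{for }0<|y-x|\le9n_0,\qquad\sum_{0<|y-x|\le9n_0}\frac1{|h_x-h_y|}\le\ln\ln W.$$

We claim that $|\phi_x(j+1)|<|\phi_x(j)|$ for $x\le j\le x+3n_0$. At a first failure, the eigenvalue equation gives $|\phi_x(j+1)|\ge\frac12(2W+3)^{-3n_0}$. Since $|E_x-h_y|\ge6$, the modulus then keeps increasing. This contradicts either $\phi_x(N+1)=0$ or $|\phi_x(x+9n_0)|\le W^{2-9n_0/2}$.

By (8), successive ratios in this range have modulus at most $1/5$, and

$$|\phi_x(j)|=W^{o(1)}\prod_{y=x+1}^j|h_x-h_y|^{-1},\qquad x\le j\le x+n_0. \tag{11}$$

Beyond distance $3n_0$ we have $|\phi_x|\le W^{2-3n_0/2}$, which is smaller than every value in (11). So each value in (11) bounds all values to its right. The same statements hold on the left.

**Step 2: the four couplings.** The mean of $\ln|h-h_y|$ over $h_y$ is $\ln W+\Phi(h/W)$, where $\Phi$ is even and $\Phi'=\operatorname{artanh}$. By reflection, assume $|h_b|<|h_a|$. Outside an event of probability $O(\xi)+o(1)$,

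$$|h_a|-|h_b|\ge\xi W,\qquad|h_b|\ge\xi W,\qquad q\ell\ge\xi.$$

We work at fixed $\xi>0$ and let $\xi\to0$ afterwards. Condition on the tagged potentials. Other tagged sites between $a$ and $b$ alter the logarithms below by amounts bounded in probability.

For $\alpha\in\{a,a+1\}$ and $\mu\in\{b,b+1\}$, put

$$p_\mu=|\phi_\mu(a+2)|,\qquad\Pi_j=\prod_{y=a+2}^j\frac{|h_\mu-h_y|}{|h_\alpha-h_y|}.$$

The sequence $\ln\Pi_j$ is a random walk with bounded step variance and drift at most $-c_\xi<0$. By Kolmogorov's maximal inequality, $\sum_j\Pi_j^2$ is bounded in probability. Typically, also, $\Pi_{b-1}\le e^{-c_\xi\ell/2}$.

We bound $v_{\alpha\mu}=\sum_j(u_j^{\alpha\mu})^2$ in three ranges, using Step 1.

- The terms $j\le a$ sum to at most $4\phi_\mu(a+1)^2\le W^{-2+o(1)}p_\mu^2$.
- For $a<j<b$, the ratio $|u_j^{\alpha\mu}|/|\phi_\alpha(j)\phi_\mu(j+1)|$ lies in $[24/25,26/25]$. By (11), $|\phi_\alpha(j)\phi_\mu(j+1)|=W^{o(1)}|\phi_\alpha(a+1)|\,p_\mu\Pi_j$.
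- The terms $j\ge b$ sum to at most $4\phi_\alpha(b)^2\le W^{O(1)}p_\mu^2\Pi_{b-1}^2$, which is negligible.

Since $|\phi_a(a+1)|\le2W^{-\eta}$, and keeping only $j=a+1$ for the lower bound, we obtain

$$v_{a,\mu}\le W^{-2\eta+o(1)}p_\mu^2,\qquad\tfrac15p_\mu^2\le v_{a+1,\mu}\le W^{o(1)}p_\mu^2. \tag{12}$$

**Step 3: no cancellation.** Let $\beta$ be the site of $\{b,b+1\}$ with the smaller $|h|$, and let $\beta'$ be the other. By (11),

$$\ln\frac{p_{\beta'}}{p_\beta}=O(\ln W)+\sum_{y=a+2}^{b-1}\ln\frac{|h_\beta-h_y|}{|h_{\beta'}-h_y|}.$$

Each term has mean at most $-\xi|\Delta_b|/2W$. Its second moment is at most $C|\Delta_b|/W$, because $\ln^2|1+1/u|$ is integrable on the real line. Moreover, $\ell|\Delta_b|/W\ge\xi W^\eta/\ln W$. Chebyshev's inequality gives $p_{\beta'}/p_\beta\le\exp(-W^{\eta/2})$ typically.

By (12), $v_{a+1,\beta}$ therefore dominates the other three couplings. Finally, (11) and the law of large numbers give $\ln p_\beta=-\ell\ln W+O(\ell)$. Since $\ell\ln W=Wq\ell$, the lemma follows. ∎

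## Appendix E: Proofs of the theorems

**One block.** Keep only the dimers in $I$, with their frequencies and mutual couplings. Let $Z_I(t)$ be the $l_1$ norm of the resulting state. By (D1), $1\le Z_I\le C_\lambda$. We claim that

$$Z_I(t)\to Z_{z\lambda}(z\kappa)\quad\text{in probability}. \tag{13}$$

Consider the amplitude for a set $S$ of crossed dimers, and insert the basis $\sigma$ between $U_0$ and $U_0^\dagger$. A dimer in $S$ contributes $\pm(-1)^{\sigma_b}\sin\varepsilon_b\cos\varepsilon_b$. Any other dimer contributes $\cos^2\varepsilon_b$ if $\sigma_b=0$ and $\sin^2\varepsilon_b$ if $\sigma_b=1$.

With $\varepsilon_S=\prod_{b\in S}\varepsilon_b$, the amplitude is thus at most $2^{|S|}\varepsilon_S$ in modulus. Since $\sum\varepsilon_b^2\le C_\lambda W^{-\eta}$,

$$Z_I(t)=\sum_S\varepsilon_S|X_S(t)|+o(1),$$

where

$$X_S(t)=\sum_{\sigma\in\{0,1\}^S}(-1)^{\sum\sigma_b}\,e^{-it(\sum\omega_b\sigma_b+g\sum\Theta_{ab}\sigma_a\sigma_b)}.$$

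The sets of size $n$ contribute at most $C_\lambda^n/n!$, so it suffices to treat bounded $|S|$.

For typical tagged bonds, join $a$ and $b$ when $q|a-b|<\kappa$. This defines a graph $G_S$. By Lemma 4 and (7), the phases $gt\Theta_{ab}$ of non-edges tend to zero.

Consider a nontrivial integer combination $\Omega$ of the $\omega_b$ and of the edge frequencies $g\Theta_{ab}$.

- If some $\omega_b$ occurs, the largest $|\Delta_b|$ that occurs dominates, because the exponents $\ln|\Delta_b|/\ln W$ are typically distinct. Then $T|\Omega|\ge W^\eta/2$.
- Otherwise the shortest edge that occurs dominates, because the scaled distances are typically distinct. If it has length $\ell$, then $T|\Omega|=e^{2W(\kappa-q\ell+o(1))}\to\infty$.

The time average of $e^{it\Omega}$ is at most $2/(T|\Omega|)$ in modulus. By Weyl's criterion, the vertex and edge phases become independent and uniform.

Now square $\sum_S\varepsilon_S(|X_S|-w(G_S))$ and average over time and disorder. Overlapping pairs $S,S'$ have total weight $O(W^{-\eta})$. For disjoint pairs, the weight $\varepsilon_S\varepsilon_{S'}$ is bounded by a constant times the tagged law for $S\cup S'$. The two factors are then asymptotically independent and centered in time. So the mean square tends to zero.

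By (D2), $\sum_S\varepsilon_Sw(G_S)$ converges to the series (4) with an extra factor $z^n$. Rescaling the positions identifies this series with $Z_{z\lambda}(z\kappa)$, which proves (13).

**Proof of Theorem 1.** Divide the chain into blocks of $\lceil\lambda/q\rceil$ bonds. Factor $e^{-iH_dt}=D_\times D_{\rm in}$, where $D_\times$ contains the couplings $\Theta_{ab}$ between different blocks.

Only dimers within $L+1$ of a block boundary enter $D_\times$. By (D1), $U_0D_\times U_0^\dagger$ and its inverse have norm at most $e^{C\times(\text{number of blocks})}$, with $C$ independent of $\lambda$. The state $U_0D_{\rm in}U_0^\dagger|s_0\rangle$ is a product over blocks. The final incomplete block contributes at most $C_\lambda$ to the logarithm of its norm.

Since $R_N/2q=\ln\|\psi_t\|_1/(qN)$, Lemma 3 and (13) give

$$\limsup\;\mathbb E\Big|\frac{R_N}{2q}-\frac{\ln Z_{z\lambda}(z\kappa)}\lambda\Big|\le C\eta+\frac C\lambda.$$

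As $\lambda\to\infty$, the second term inside the modulus tends to $zf(z\kappa)$. This function is a limit of convex functions of $\ln z$, so it is continuous for $z>0$. Letting $\eta\to0$ proves the theorem. ∎

**Proof of Theorem 2.** Take the whole chain as one block. Lemma 3 gives $\|\psi_t-\chi_t\|_1\le C_\lambda(e^\delta-1)$, with $\mathbb E\delta\le C\eta\lambda+o(1)$. Equation (13), followed by $\eta\to0$, proves the first claim.

With $N_s$ shots, the binomial mean and variance give

$$\mathbb E\big|\sqrt{\hat p_s}-\sqrt{p_s}\big|\le\min\big(2\sqrt{p_s},\,N_s^{-1/2}\big).$$

At most $N^n$ configurations have $n$ or fewer crossed dimers. Use the second bound for these and the first bound for all others. Conditional on the disorder and the time, the mean error in $\sum_s\sqrt{\hat p_s}$ is at most

$$\frac{N^n}{\sqrt{N_s}}+2\sum_{j>n}\frac{C_\lambda^j}{j!}+2\|\psi_t-\chi_t\|_1.$$

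Choose $n$ large, $N_s=N^{2n+1}$ and $\eta$ small. Markov's inequality and the convergence of $\|\psi_t\|_1$ give the second claim. ∎

**Proof of Corollary 1.** Lemmas 1–3 do not use the initial occupations. The gate on a dimer acts trivially when the dimer is empty or full, so only dimers on walls carry a variable $\sigma_b$.

For $\nu>0$, choose the tagged bonds among the walls. Their scaled positions remain asymptotically uniform, and (D2) holds with $\nu z$ in place of $z$. The proof of Theorem 1 then gives $\nu f(\nu\kappa)$. For $\nu=0$, we have $1\le Z_I\le\exp(2\sum_{\text{wall dimers}}\varepsilon_b)\to1$ in probability, which gives the limit zero. ∎
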